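\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\HH}{\mathbb{H}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

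\title[Hasse invariants and Mazur--Tate elements]{Hasse invariants and the Iwasawa invariants of Mazur--Tate elements at additive primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11G05}
\keywords{Mazur--Tate elements, additive reduction, Hasse invariant, Hodge--Tate periods}

\begin{document}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve with additive reduction at an odd prime $p$. We show that the growth of the $\lambda$-invariants of its Mazur--Tate elements is governed by the Hasse invariant. For $p\ge5$ we prove an unconditional formula whose leading coefficient is one of at most two explicit numbers. It covers every potentially supersingular curve, and we decide between the two numbers in several cases. For $p=3$ we determine the leading coefficient for every curve, including those with wild reduction. This extends results of Lei, Pollack and Pratap and explains their numerical data.
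\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be an elliptic curve over $\QQ$ and let $p$ be an odd prime. The Mazur--Tate elements of $E$ \cite{MT} are elements of group rings which record the central values of the twists of $L(E,s)$ by characters of $p$-power conductor. If $E$ is semistable at $p$, they give rise to one or two bounded $p$-adic $L$-functions, and these can be used to study their Iwasawa invariants \cite{MTT,Pol,PW}. If $E$ has additive reduction at $p$, each Mazur--Tate element projects to zero in the layer below, so the Hecke relations give no link between the layers. Doyon and Lei \cite{DL} observed that the $\lambda$-invariants nevertheless follow simple patterns, and asked for a general formula. In this article we give such a formula. The link between the layers comes from Kato's zeta element, and the leading term comes from the Hodge--Tate periods of $E$.

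\subsection{Notation}
Throughout, $E$ has additive reduction at $p$. Fix embeddings of $\overline\QQ$ in $\CC$ and $\Cp$, and let $v$ be the valuation on $\Cp$ with $v(p)=1$. We write $\omega_E,c_4,c_6,\Delta_E,j$ for the usual invariants of a minimal model, and put $\delta=v(\Delta_E)$.

Let $\zeta_m=\exp(2\pi\sqrt{-1}/p^m)$, $\pi_m=\zeta_m-1$, $K_m=\Qp(\zeta_m)$, $K_\infty=\bigcup K_m$ and $d_m=p^{m-1}(p-1)$. Let $\sigma_a$ be the automorphism $\zeta_m\mapsto\zeta_m^a$, and let $\gamma=\sigma_{1+p}$. For $0\le i\le p-2$, let $e_i$ be the idempotent attached to $\omega^i$, where $\omega$ is the Teichm\"uller character. Put $G_n=\Gal(K_{n+1}/K_1)$. We write $\theta_{n,i}(E)\in\Qp[G_n]$ for the $\omega^i$-component of the Mazur--Tate element, normalised by the N\'eron periods (see \S\ref{sec:MT}).

We combine the two Iwasawa invariants into one integer,
\[
\ell_{n,i}(E)=d_n\cdot\mu(\theta_{n,i}(E))+\lambda(\theta_{n,i}(E)).
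\]
No information is lost, because $p^{n-1}\le\lambda(\theta_{n,i}(E))<p^n$. A formula $\ell_{n,i}(E)=\mu d_n+bp^{n-1}+\lambda$ with $1\le b<p$ says that
\[
\mu(\theta_{n,i}(E))=\mu\quad\text{and}\quad\lambda(\theta_{n,i}(E))=bp^{n-1}+\lambda\qquad(n\gg0),
\]
unless $b=1$ and $\lambda<0$. In that case the two invariants are $\mu-1$ and $p^n+\lambda$.

\subsection{Known results}
The closest earlier work is that of Lei, Pollack and Pratap \cite{LPP}. If a quadratic twist of $E$ is semistable at $p$, they compute $\lambda(\theta_{n,i}(E))$ for even $i$, under hypotheses on $\mu$-invariants (Theorems A and 4.5 of \emph{op.\ cit.}). If $p\ge5$ and $E$ is potentially good ordinary, their Theorem B gives
\begin{equation}\label{eq:LPP}
\lambda(\theta_{n,0}(E))=\frac{(p-1)\delta}{12}\,p^{n-1}+\lambda(\mathcal X)\qquad(n\gg0),
\end{equation}
where $\mathcal X$ is the dual Selmer group over the cyclotomic $\Zp$-extension. This assumes the $p$-part of the Birch and Swinnerton-Dyer conjecture in all high layers, and the bound $\lambda(\theta_{n,0}(E))<d_n$. For the remaining potentially supersingular curves they give numerical data, and a conjecture in the CM case.

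Forr\'as and Lei \cite{FL} have since built a plus and minus theory for certain curves with CM by $\QQ(\sqrt{-1})$ or $\QQ(\sqrt{-3})$, at inert primes $p\ge5$. He and Yan \cite{HY} obtain exact valuations of twisted $L$-values at semistable primes, unconditionally for $p\le3$. At additive primes their result is a bound on the smallest valuation in each layer (Theorem 1.6 and Remark 1.14 of \emph{op.\ cit.}).

\subsection{Main results}
Let $\mathrm{Ha}$ be a lift of the Hasse invariant of a semistable model of $E$ over a finite extension of $\Qp$. Define
\[
h=\min\Big(v(\mathrm{Ha}),\frac p{p+1}\Big),\qquad \kappa=\frac{\min(\delta,3v(c_4))}{12},\qquad a(E)=(p-1)\kappa+h .
\]
We say that $E$ has type (O) if $h=0$, type (R) if $0<h<\frac p{p+1}$, and type (I) if $h=\frac p{p+1}$. The last two types are the potentially supersingular curves for which $E[p]$ is respectively reducible and irreducible over $\Qp$.

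For $p\ge5$, Table~\ref{tab} gives $a(E)$. In two cases it also defines a second number $a'(E)$. We write $t$ for the fractional part of $\delta/6$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|p{5.2cm}|c|c|}\hline
Type&Potential reduction&$a(E)$&$a'(E)$\\\hline
(O)&multiplicative&$\frac{p-1}2$&none\\\hline
(O)&good ordinary&$\frac{(p-1)\delta}{12}$&none\\\hline
(R)&supersingular with $\delta\ne6$, and either $v(j)\in\{1,2\}$ or $v(j-1728)=1$&$\big\lceil\frac{(p-1)\delta}{12}\big\rceil$&$p-a(E)$\\\hline
(I)&supersingular, with $\delta=6$ or $j\in\{0,1728\}$&$\frac{(p-1)\delta}{12}+\frac p{p+1}$&none\\\hline
(I)&supersingular, all other cases&$\frac{(p-1)\delta}{12}+\frac p{p+1}$&$(p-1)\big(\frac\delta{12}+\frac tp\big)+\frac1{p+1}$\\\hline
\end{tabular}
\medskip
\caption{The leading coefficients for $p\ge5$}\label{tab}
\end{table}

\begin{lthm}[Theorem \ref{thm:A}]\label{A}
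Let $E/\QQ$ have additive reduction at $p\ge5$, and let $0\le i\le p-2$. There are $\mu\in\ZZ$, $\lambda\in\QQ$ and $b\in\{a(E),a'(E)\}$ such that
\[
\ell_{n,i}(E)=\mu d_n+bp^{n-1}+\lambda\qquad(n\gg0).
\]
In types {\rm(O)} and {\rm(R)} these constants are independent of $n$. In type {\rm(I)} they depend only on the parity of $n$, and $b=a(E)$ for at least one parity. If Table~\ref{tab} lists no $a'(E)$, then $b=a(E)$.
\end{lthm}

In particular, the main term of \eqref{eq:LPP} holds with no hypothesis. In type (I), the summand $\frac p{p+1}$ produces the familiar term $q_n=p^{n-1}-p^{n-2}+\cdots$. The fourth row of the table contains all the curves in \cite[Conjecture 4.11]{LPP}, and proves the version of that conjecture for Mazur--Tate elements.

An isogeny multiplies $\theta_{n,i}(E)$ by a constant, but it can change $a(E)$. For a sign $\epsilon$, we call $E$ \emph{$\epsilon$-minimal} if it has no rational subgroup of order $p$ on which complex conjugation acts by $-\epsilon$. Every isogeny class contains such a curve, and the condition is automatic if $E[p]$ is irreducible.

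\begin{lthm}[Theorem \ref{thm:B}]\label{B}
Let $E/\QQ$ have additive reduction at an odd prime $p$.
\begin{enumerate}
\item For every $i$ we have $\ell_{n,i}(E)\ge a(E)p^{n-1}-O(1)$.
\item If $E$ is $\epsilon$-minimal, then for each parity of $n$ there are an $i$ with $(-1)^i=\epsilon$ and a constant $\lambda$ such that $\ell_{n,i}(E)=a(E)p^{n-1}+\lambda$ for all large $n$ of that parity.
\item If $p=3$ and $E$ is $(-1)^i$-minimal, then
\[
\ell_{n,i}(E)=\min\Big(\frac{v(c_6)}3,\ \frac\delta6+\frac34\Big)\cdot3^{n-1}+\lambda\qquad(n\gg0),
\]
where $\lambda$ is constant in types {\rm(O)} and {\rm(R)}, and depends only on the parity of $n$ in type {\rm(I)}.
\end{enumerate}
\end{lthm}

Thus for $p=3$ the leading coefficient is known for every curve. For $p\ge5$ we can say more in type (R), which is the type of the unexplained examples in \cite{LPP}.

\begin{lthm}[Theorems \ref{thm:isog} and \ref{thm:eff}]\label{C}
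Let $E$ have type {\rm(R)} at $p\ge5$, and let $0\le i\le p-2$.
\begin{enumerate}
\item If $E$ has a rational $p$-isogeny and is $(-1)^i$-minimal, then $b=a(E)$.
\item Suppose that $E$ has no rational $p$-isogeny, and put $a^*=a(E)+p-(p+1)t$. If $\ell_{n_0,i}(E)<a^*p^{n_0-1}-3$ for one $n_0\ge1$, then $\ell_{n,i}(E)-a(E)p^{n-1}$ is constant for $n\ge n_0$.
\end{enumerate}
\end{lthm}

Finally, Theorem~\ref{thm:forms} removes the hypotheses on Iwasawa invariants from \cite[Theorem C]{LPP} for potentially ordinary newforms with $a_p=0$, and computes the constant $m$ that appears there.

\begin{remark}
We expect that $\ell_{n,i}(E)=a(E)p^{n-1}+O(1)$ whenever $E$ is $(-1)^i$-minimal. We prove this for $p=3$, but not for every $i$ when $p\ge5$. For $\delta=6$ it contains the analytic $\mu=0$ conjectures of Greenberg \cite[Conjecture 1.11]{Gre} and Pollack \cite[Conjecture 6.3]{Pol} for the quadratic twist of $E$.

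Our results are on the analytic side. In type (O) we identify $\lambda$ with the $\lambda$-invariant of a $p$-adic $L$-function. Its equality with $\lambda(\mathcal X)$ is part of the main conjecture, which we do not address.
\end{remark}

\subsection{Organisation}
In \S\ref{sec:MT} we express $\ell_{n,i}(E)$ through the valuation of an element of $K_{n+1}$. In \S\ref{sec:HT} we compute the valuations of the Hodge--Tate periods of $E$. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in \S\ref{sec:main}. Modular forms are treated in \S\ref{sec:forms}, and \S\ref{sec:data} compares our formulae with published computations.

\section{Modular symbols and cyclotomic resolvents}\label{sec:MT}
\subsection{Mazur--Tate elements}
Let $f=\sum a_lq^l$ be the newform of $E$, of level $N$. Let $\Omega^\pm$ be the integral of $\omega_E$ over a generator of $H_1(E(\CC),\ZZ)^\pm$. For $x\in\mathbb P^1(\QQ)$, define $[x]^\pm\in\QQ$ by
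\[
\int_{\infty}^xf\,\frac{dq}q=[x]^+\Omega^++[x]^-\Omega^-,
\]
and put $[x]=[x]^++[x]^-$. Then $[x+1]^\pm=[x]^\pm$ and $[-x]^\pm=\pm[x]^\pm$. Since $a_p=0$, we also have
\begin{equation}\label{eq:Up}
\sum_{b\bmod p}[x+b/p]^\pm=0.
\end{equation}
Let $\vartheta_m=\sum_a[a/p^m]\sigma_a$, where $a$ runs over $(\ZZ/p^m\ZZ)^\times$. A primitive character $\chi$ modulo $p^m$ sends $\vartheta_m$ to $\tau(\chi)L(E,\bar\chi,1)/\Omega^{\chi(-1)}$, where $\tau$ is the Gauss sum \cite[\S I.8]{MTT}.

We define $\theta_{n,i}(E)\in\Qp[G_n]$ by $e_i\vartheta_{n+1}=\theta_{n,i}(E)e_i$. Write it as a polynomial in $\gamma-1$ of degree less than $p^n$. Its $\mu$-invariant is the least valuation of a coefficient, and its $\lambda$-invariant is the least degree in which that valuation occurs. We put $\ell_{n,i}(E)=\infty$ if $\theta_{n,i}(E)=0$.

\subsection{Resolvents}
Put
\[
R_m=\sum_a[a/p^m]\zeta_m^a\in K_m,\qquad R_{m,i}=e_iR_m .
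\]
For $n\ge1$, let $M_n$ be the kernel of the trace $\Zp[\zeta_{n+1}]\to\Zp[\zeta_n]$. For $x\in M_n[1/p]$, put $\ell(x)=\lfloor d_nv(x)\rfloor$.

\begin{lemma}\label{lem:res}
We have $\ell((\gamma-1)x)=\ell(x)+1$ for $x\in M_n[1/p]$. If $\theta_{n,i}(E)\ne0$, then $\lambda(\theta_{n,i}(E))\ge p^{n-1}$, and for every faithful character $\chi$ of $G_n$,
\[
\ell_{n,i}(E)=d_n\,v\big(\chi(\theta_{n,i}(E))\big)=\ell(R_{n+1,i}).
\]
\end{lemma}
\begin{proof}
The module $M_n$ is free over $\Zp[\zeta_n]$ on the $\zeta_{n+1}^a$ with $1\le a\le p-1$. Inside $\Zp[\zeta_{n+1}]/\pi_n=\Fp[\pi_{n+1}]/(\pi_{n+1}^p)$, a non-zero element of $M_n/\pi_nM_n$ is $\zeta_{n+1}$ times a non-zero polynomial in $\pi_{n+1}$ of degree at most $p-2$. Hence $\ell(x)$ is the largest $k$ with $x\in\pi_n^kM_n$.

Each quotient $\pi_n^kM_n/\pi_n^{k+1}M_n$ is a twist of the regular representation of $(\ZZ/p\ZZ)^\times$ over $\Fp$. So $e_i\pi_n^kM_n$ has index $p^k$ in $e_iM_n$. The ring $\Zp[G_n]$ acts on $M_n$ through the quotient $\chi:\Zp[G_n]\to\Zp[\zeta_n]$, a discrete valuation ring with uniformiser $\gamma-1$. The module $e_iM_n$ is free over this ring on $e_i\zeta_{n+1}$. Therefore $e_i\pi_n^kM_n=(\gamma-1)^ke_iM_n$. This proves the first assertion. It also proves the last equality, since $R_{n+1,i}=\theta_{n,i}(E)e_i\zeta_{n+1}$.

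By \eqref{eq:Up}, $\theta_{n,i}(E)=(\gamma^{p^{n-1}}-1)P(\gamma-1)$ with $\deg P<d_n$. Its invariants are $\mu(P)$ and $p^{n-1}+\lambda(P)$, and its image under $\chi$ has valuation $\frac1{p-1}+\mu(P)+\lambda(P)/d_n$. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:int}
Let $m\ge2$, and let $u:(\ZZ/p^m\ZZ)^\times\to\Qp$ satisfy $\sum_{b\bmod p}u(a+bp^{m-1})=0$ for all $a$. Then $u$ takes values in $\Zp$ if and only if $v\big(\sum_au(a)\zeta_m^a\big)\ge\frac1{p-1}$.
\end{lemma}
\begin{proof}
Extend $u$ by zero to $\ZZ/p^m\ZZ$ and let $x=\sum u(a)\zeta_m^a$. Then $\mathrm{Tr}_{K_m/\Qp}(\zeta_m^{-a}x)=p^mu(a)$ for all $a$. So $u$ is integral if and only if $p^{-m}x$ lies in the inverse different, which has valuation $\frac1{p-1}-m$.
\end{proof}

\section{Preliminaries: Hodge--Tate periods and additive reduction}\label{sec:HT}
In this section $E$ may be any elliptic curve over $\Qp$ with additive reduction. Let $T=T_pE$ and $V=T[1/p]$.

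\subsection{The Hodge--Tate map}
Let $\widehat E$ be the formal group of a semistable model of $E$, with parameter $u$. By Cartier duality, a homomorphism $T\to\Zp(1)$ induces a homomorphism $\widehat E\to\widehat{\mathbb G}_m$ over $\cO_{\Cp}$, compatibly with isogenies \cite{Tat}. For $x\in T$, let $\xi_x\in1+u\cO_{\Cp}[[u]]$ be the homomorphism induced by the Weil pairing with $x$. The Hodge--Tate map $\HT:T\to\Cp$ is defined by
\[
d\log\xi_x=\HT(x)\,\omega_E .
\]
It is $G_{\Qp}$-equivariant, and we extend it linearly to $\Cp\otimes V$. The invariant differential $(1+\cdots)du$ is a multiple of $\omega_E$ by a scalar of valuation $\kappa$. Hence $v(\HT(x))=\kappa+v(\xi_x'(0))$.

If $h<\frac p{p+1}$, let $C\subset E[p]$ be the canonical subgroup \cite[Chapter 3]{Kz}. It is stable under $G_{\Qp}$, and it equals $\widehat E[p]$ in type (O). The next calculation is of a known kind; compare \cite{Far}.

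\begin{lemma}\label{lem:HT}
Let $x\in T\setminus pT$. If $E$ has type {\rm(I)}, or if $x\bmod p\notin C$, then $v(\HT(x))=\kappa+\frac h{p-1}$. Otherwise $v(\HT(x))$ is larger, and it equals $\kappa+\frac{p(1-h)}{p-1}$ if $h\ge\frac1{p+1}$. In type {\rm(O)}, the kernel of $\HT$ has rank one.
\end{lemma}
\begin{proof}
In type (O) we have $\widehat E\cong\widehat{\mathbb G}_m$ over $\cO_{\Cp}$. The map $\xi_x$ is an isomorphism exactly when $x\bmod p\notin C$, and it is trivial exactly when $x\in T_p\widehat E$. This gives the lemma in that case.

Now let $h>0$, and write $x=(P_k)$ with $P_k\in\widehat E[p^k]$. Since $\log\xi_x$ is a non-zero multiple of $\log_{\widehat E}$, the zeros of $\xi_x-1$ are simple, and they are the multiples of the $P_k$. The infimum of the valuations of the coefficients of $\xi_x-1$ is $0$, because $\xi_x$ takes every value in $\mu_{p^\infty}$. Its Newton polygon therefore gives
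\begin{equation}\label{eq:sum}
v(\xi_x'(0))=\sum_{k\ge1}d_k\,v(u(P_k)).
\end{equation}

The Newton polygon of $[p](u)$ joins $(1,1)$, $(p,h)$ and $(p^2,0)$. So $r=v(u(P_1))$ equals $\frac{1-h}{p-1}$ if $P_1\in C$, and $\frac h{p(p-1)}$ otherwise. The polygon also shows that if $v(u_0)\le\frac{ph}{p-1}$, then all solutions of $[p](u)=u_0$ have valuation $v(u_0)/p^2$. Thus the sum \eqref{eq:sum} equals $pr$ whenever $r\le\frac{ph}{p-1}$. This covers every case except $P_1\in C$ with $h<\frac1{p+1}$. In that case the first term of the sum is $1-h>\frac h{p-1}$.
\end{proof}

Let $\ZZ_{p^2}=W(\mathbb F_{p^2})$, with Frobenius $\varphi$.

\begin{proposition}\label{prop:basis}
There is a basis $x_1,x_2$ of $\ZZ_{p^2}\otimes T$ whose periods $\varpi_k=\HT(x_k)$ have valuations $s_k$ satisfying
\[
s_1=\frac{a(E)}{p-1}<s_2\le\infty,\qquad s_2-s_1\notin\ZZ .
\]
In types {\rm(O)} and {\rm(R)}, both vectors lie in $T$ and $x_2\bmod p$ generates $C$. In type {\rm(O)}, $s_2=\infty$. In type {\rm(I)}, $\varphi\otimes1$ interchanges $x_1$ and $x_2$.
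\end{proposition}
\begin{proof}
Choose an element of inertia whose image under $\omega$ generates $\mu_{p-1}$, and let $g$ be its prime-to-$p$ part. The eigenvalues $\alpha_1,\alpha_2$ of $g$ on $T$ lie in $\mu_{p^2-1}$. They are distinct, hence distinct modulo $p$, because their product is not a square in $\Qp$. Let $x_1,x_2$ be an eigenbasis with $s_1\le s_2$.

We have $g\varpi_k=\alpha_k\varpi_k$. As $g$ acts trivially on the residue field of $\Cp$, the ratio $\varpi_2/\varpi_1$ cannot be a unit times a power of $p$. So $s_2-s_1\notin\ZZ$. Moreover $s_1$ is the least valuation on $\HT(T)$, which is $\kappa+\frac h{p-1}$ by Lemma~\ref{lem:HT}.

In types (O) and (R), $g$ preserves $C$. Hence $\alpha_k\in\Zp$, and we may take $x_k\in T$. The assertions about $x_2$ then follow from Lemma~\ref{lem:HT}. In type (I), all primitive vectors of $T$ have periods of the same valuation. So $\alpha_k\notin\Zp$, and we may take $x_2=\varphi x_1$.
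\end{proof}

\subsection{Explicit values}
\begin{proposition}\label{prop:table}
If $p=3$, then $a(E)=\min(v(c_6)/3,\ \delta/6+3/4)$. If $p\ge5$, the following hold.
\begin{enumerate}
\item The type of $E$ and the value of $a(E)$ are as in Table~\ref{tab}.
\item In type {\rm(R)}, $(p-1)s_2$ is the integer $a^*=a(E)+p-(p+1)t$, and $s_2<s_1+1$. Moreover, $C$ is the only $G_{\Qp}$-stable line in $E[p]$.
\item If $s_2<\infty$, then $a'(E)$ is defined and $(p-1)s_2\in a'(E)+(p-1)\ZZ$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $p=3$. For a semistable model, we may take $\mathrm{Ha}=b_2$. The $c_6$-invariant of this model is $-b_2^3+36b_2b_4-216b_6$. Its valuation is $3v(b_2)$ if $v(b_2)<1$, and is at least $3$ otherwise. This valuation also equals $v(c_6)-6\kappa$. Hence $a(E)=\min(v(c_6)/3,\ 2\kappa+3/4)$. In the potentially good case $2\kappa=\delta/6$. In the potentially multiplicative case $v(c_6)/3=2\kappa<\delta/6$. The formula follows.

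From now on, let $p\ge5$.

(1) Type (O) is clear, so let $E$ be potentially supersingular. If $\delta=6$, then $E$ is a twist of a curve with good reduction over $\Zp$, so $v(\mathrm{Ha})\ge1$. Otherwise $e=12/\gcd(12,\delta)$ is $3$, $4$ or $6$. The reduction has $j$-invariant $1728$ if $e=4$ and $0$ if not, and supersingularity means that $e\mid p+1$.

By Igusa's theorem, the Hasse invariant has simple zeros. So modulo $p$ it is a unit times the $c_6$-invariant of the good model if $e=4$, and a unit times its $c_4$-invariant if not. These have valuations $v(j-1728)/2$ and $v(j)/3$ respectively. In both cases this number is congruent modulo $\ZZ$ to $t\in\{\frac13,\frac12,\frac23\}$. Since $t<\frac p{p+1}$, the curve has type (R) exactly when this number is less than $1$, and then $h=t$. Finally, $(p-1)\delta/12+t$ is an integer because $e\mid p+1$.

(2) Lemma~\ref{lem:HT} gives $(p-1)(s_2-s_1)=p-(p+1)t<p-1$. A second stable line would be spanned by $x_1$. Then $\Zp x_1+p\Zp x_2$ would be the Tate module of an isogenous curve over $\Qp$, again of type (R). The valuations of its two periods would differ by $s_2-s_1+1>1$, contrary to what we have just shown.

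(3) Suppose that $s_2<\infty$, so that $E$ is potentially supersingular. In type (R) we have $a(E)+a^*=p+(p-1)\lfloor\delta/6\rfloor$, as required.

Suppose that $\delta=6$ or $j\in\{0,1728\}$. Then inertia has abelian image in $\mathrm{Aut}(T)$. Indeed, in the first case the good twist has $a_p=0$, so its formal group is a Lubin--Tate group over $\ZZ_{p^2}$. In the second case $E$ has CM by a field unramified at $p$. So $x_1,x_2$ are eigenvectors for all of inertia, which then acts on $\varpi_1\varpi_2$ by the cyclotomic character. Tate's theorem \cite{Tat} forces $\varpi_2=0$, a contradiction.

It remains to treat the last row. Let $\breve\QQ_p=W(\overline{\mathbb F}_p)[1/p]$ and $L=\breve\QQ_p(p^{1/e})$, so that $E$ has good reduction over $L$. The isocrystal $\Hom_{G_L}(V,B^+_{\rm cris})$ has rank two and slope $\frac12$. The group $\Gal(L/\breve\QQ_p)$ acts on it through automorphisms of the special fibre, with eigencharacters the two characters of order $e$. Frobenius interchanges the two eigenlines, as $p\equiv-1\pmod e$. Choose $P\neq0$ with $\varphi^2P=pP$ in the eigenline for the character by which the group acts on $p^{\delta/12}$.

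Let $\Theta:B^+_{\rm cris}\to\Cp$ be Fontaine's map. Since $\Hom_{G_L}(V,\Cp)=L\cdot\HT$, the Galois action shows that
\[
\Theta\circ P=\beta\,\HT,\qquad\Theta\circ\varphi P=\alpha\,\HT,\qquad\text{with }\beta\in p^{\delta/12}\breve\QQ_p,\quad\alpha\in p^{-\delta/12}\breve\QQ_p .
\]

Every element of $(B^+_{\rm cris})^{\varphi^2=p}$ has the form $Y=\sum_{k\in\ZZ}p^k[y^{p^{-2k}}]$, with $y$ in the maximal ideal of the tilt $\Cp^\flat$ \cite[Chapter 4]{FF}. If $Y\ne0$, we may multiply it by a power of $p$ so that $r=v(y)$ lies in $[\frac1{p^2-1},\frac{p^2}{p^2-1})$. Comparing the terms of the series gives
\begin{equation}\label{eq:Y}
v(\Theta Y)=r\ \text{ if }r\ne\tfrac1{p^2-1},\qquad v(\Theta\varphi Y)=\min(pr,1+r/p)\ \text{ if }r\ne\tfrac p{p^2-1}.
\end{equation}
In particular $\Theta Y$ and $\Theta\varphi Y$ are not both zero, so $(\alpha,\beta)\ne(0,0)$.

Extend $P$ by $\ZZ_{p^2}$-linearity and take $Y=P(x_1)$. Then $\Theta Y=\beta\varpi_1$ and $\Theta\varphi Y=\alpha\varpi_2$, so $Y\neq0$. If $r=\frac1{p^2-1}$, then \eqref{eq:Y} gives $s_2\equiv\frac\delta{12}+\frac p{p^2-1}=s_1\pmod\ZZ$, which is false. So $r\equiv v(\beta\varpi_1)\equiv\frac\delta6+\frac p{p^2-1}\pmod\ZZ$, that is, $r=t+\frac p{p^2-1}$. The second formula in \eqref{eq:Y} now gives $s_2\equiv\frac\delta{12}+\frac tp+\frac1{p^2-1}\pmod\ZZ$.
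\end{proof}

\section{Formulae for Iwasawa invariants at additive primes}\label{sec:main}
\subsection{Kato's zeta element and $(\varphi,\Gamma)$-modules}
Let $S$ be the set of places dividing $N\infty$. For a finitely generated $\Zp$-representation $U$ of $G_{\QQ,S}$, put $\HH(U)=\varprojlim_mH^1(G_{\QQ(\zeta_m),S},U)$. We write $U^\pm$ for the eigenspaces of complex conjugation. Note that $E$ is $\epsilon$-minimal if and only if the Galois conjugates of $T^{-\epsilon}$ generate $T$. In general they generate the Tate module of an $\epsilon$-minimal curve isogenous to $E$.

We use the following results of Kato, the last of which is due to Rohrlich \cite[Theorems 12.4--12.6 and 13.5]{Kat}.
\begin{itemize}
\item[(K1)] There is $z=(z_m)\in\HH(T)[1/p]$ with $\exp^*(z_m)=L_m\omega_E$, where $\sum_a\chi(a)\sigma_a(L_m)=L(E,\chi,1)/\Omega^{\chi(-1)}$ for all characters $\chi$ modulo $p^m$.
\item[(K2)] Let $\epsilon=(-1)^i$. There are a $G_\QQ$-stable lattice $T'\subset V$ with $(T')^{-\epsilon}=T^{-\epsilon}$ and an integer $k\ge0$ such that $(\gamma-1)^ke_iz\in\HH(T')$. If $E[p]$ is irreducible, then $z\in\HH(T)$.
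\item[(K3)] $L(E,\chi,1)\ne0$ for all but finitely many $\chi$ of $p$-power conductor.
\end{itemize}

We explain the normalisation. A modular parametrisation identifies the rational realisations of $f$ with those of $H^1(E)$. Kato attaches a zeta element linearly to each Betti class. Our $z$ is attached to the sum of the two classes dual to the cycles defining $\Omega^\pm$, and $e_iz$ involves only the class of sign $\epsilon$. After a Tate twist, that class generates $T^{-\epsilon}$. Let $T'$ be the multiple of Kato's lattice in which it is primitive. By his Theorem 12.6, $e_iz$ generates a finite module modulo $\HH(T')$. If $E[p]$ is irreducible, then $T'=T$ and $\HH(T)$ is free by his Theorem 12.4(3), so this finite module vanishes.

For a finitely generated $\Zp$-representation $U$ of $G_{\Qp}$, let $D(U)\subset W(\Cp^\flat)\otimes U$ be its $(\varphi,\Gamma)$-module over the $p$-adic completion of $\Zp((X))$. An element $c=\sum p^k[c_k]$ of $W(\Cp^\flat)[1/p]$ is \emph{overconvergent} if $v(c_k)$ is bounded below by a linear function of $k$. For such $c$ and for $m\gg0$, put
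\[
c^{(m)}=\Theta(\varphi^{-m}c)=\sum_kp^k\big(c_k^{1/p^m}\big)^\sharp\in\Cp .
\]
Thus $X^{(m)}=\pi_m$. If $c_\mu$ is the first non-zero component of $c$, then
\begin{equation}\label{eq:over}
v(c^{(m)})=\mu+v(c_\mu)/p^m\qquad(m\gg0).
\end{equation}
We use the following results of Fontaine and Cherbonnier--Colmez \cite[\S I.5, Theorem II.1.3, \S III.3 and Theorem IV.2.1]{CC}.
\begin{itemize}
\item[(F1)] There is a functorial and equivariant isomorphism $\varprojlim_mH^1(K_m,U)\cong D(U)^{\psi=1}$. The map $1-\varphi:D(U)^{\psi=1}\to D(U)^{\psi=0}$ has kernel $H^0(K_\infty,U)$, and $\gamma-1$ is bijective on $D(U)^{\psi=0}$.
\item[(F2)] Let $y\in D(T)^{\psi=1}[1/p]$ correspond to a class $(z'_m)$. Then the coordinates of $y$ are overconvergent. For $m\gg0$ we have $\varphi^{-m}y=\sum_{k\ge0}\mathbf t^kc_k$ in $B^+_{\rm dR}\otimes V$, with $c_k\in K_m\otimes D_{\rm dR}(V)$ and $c_0=p^m\exp^*(z'_m)$. Here $\mathbf t=\log(1+X)$.
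\end{itemize}
Reduce the identity in (F2) modulo $\mathbf t$ and apply $\HT$. This map kills $\mathbf tc_1$, which lies in the summand $\Cp(1)$ of $\Cp\otimes V$. It sends $\omega_E\in\mathrm{Fil}^0D_{\rm dR}(V)$ to $\pm1$, because the de Rham comparison isomorphism lifts the Hodge--Tate decomposition \cite{Cm,Cz}.

From now on we fix $i$. Let $y$ correspond to the localisation of $e_iz$, and put $w=(1-\varphi)y$. By (K1) and the interpolation property of $\vartheta_m$, the elements $R_{m,i}$ and $(-1)^ie_i(p^mL_m-p^{m-1}L_{m-1})$ have the same character sums for $m\ge2$. So they are equal, and we obtain
\begin{equation}\label{eq:rec}
p^me_iL_m=\pm\HT(y^{(m)}),\qquad R_{m,i}=\pm\HT(w^{(m)})\qquad(m\gg0).
\end{equation}

\subsection{The general formula}
The next argument is close in spirit to the valuation estimates made with Wach modules in \cite{LLZ} at good primes. Write $w=w_1x_1+w_2x_2$, and let $\mu_k\in\ZZ\cup\{\infty\}$ be the $p$-adic valuation of $w_k\in W(\Cp^\flat)[1/p]$. By (K3) and \eqref{eq:rec}, $\mu_1$ and $\mu_2$ are not both infinite.

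\begin{proposition}\label{prop:limit}
Put $s=\min(\mu_2+s_1,\ \mu_1+s_2)$ if $E$ has type {\rm(I)} and $m$ is odd, and $s=\min(\mu_1+s_1,\ \mu_2+s_2)$ otherwise. Then, for $m=n+1\gg0$,
\[
v(R_{m,i})=s+c/p^m\qquad\text{and}\qquad\ell_{n,i}(E)=sd_n+\lambda .
\]
Here $c,\lambda\in\QQ$ are constant, except that in type {\rm(I)} they may depend on the parity of $m$.
\end{proposition}
\begin{proof}
By \eqref{eq:rec}, we have $\pm R_{m,i}=w_1^{(m)}\HT(\varphi^{-m}x_1)+w_2^{(m)}\HT(\varphi^{-m}x_2)$. The two periods are $\varpi_1$ and $\varpi_2$, and they are interchanged exactly when $E$ has type (I) and $m$ is odd. By \eqref{eq:over}, each term is either zero or has valuation of the form $s'+c'/p^m$. If both are non-zero, the two values of $s'$ differ, because $s_2-s_1\notin\ZZ$. They are not both zero, by (K3). This gives the first formula.

The integer $d_mv(R_{m,i})$ equals $sd_m$ plus a constant. As $sd_m\to0$ $p$-adically, this integer is eventually constant modulo $p$. By Lemma~\ref{lem:res} we have $\ell_{n,i}(E)=\lfloor d_mv(R_{m,i})/p\rfloor$, and the second formula follows.
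\end{proof}

\begin{theorem}\label{thm:A}
Let $p\ge5$. Then $\ell_{n,i}(E)=\mu d_n+bp^{n-1}+\lambda$ for $n\gg0$, with $\mu$, $b$ and $\lambda$ as described in Theorem~\ref{A}.
\end{theorem}
\begin{proof}
The number $s$ lies in $s_1+\ZZ$ or in $s_2+\ZZ$. By Propositions~\ref{prop:basis} and \ref{prop:table}, these two cases give $b=a(E)$ and $b=a'(E)$. In type (I), the smaller of $\mu_1,\mu_2$ is paired with $s_1$ for one parity of $m$. For that parity $s\in s_1+\ZZ$, since $s_1<s_2$.
\end{proof}

\subsection{The lower bound and its sharpness}
We need three lemmas. The first will allow us to change the lattice in (K2), as Wuthrich \cite{Wut} does at semistable primes.

\begin{lemma}\label{lem:FW}
Let $\eta:G_{\QQ,S}\to\Fp^\times$ be a character. Localisation at $p$ has finite kernel on $\HH(\eta)$. If $\eta$ has sign $(-1)^i$, then $e_i\HH(\eta)$ is finite.
\end{lemma}
\begin{proof}
The theorem of Ferrero and Washington \cite{FW} gives $H^2(G_{\QQ(\mu_{p^\infty}),S},\eta)=0$ for every such $\eta$. By Poitou--Tate duality, the kernel of localisation at $S$ is dual to a subgroup of the same group for $\omega\eta^{-1}$, so it vanishes. The local Iwasawa cohomology groups away from $p$ are finite, which proves the first claim. By the Euler characteristic formula, the rank of $e_i\HH(\eta)$ over $\Fp[[\gamma-1]]$ is $\dim(\eta\omega^{-i})^-$, which proves the second.
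\end{proof}

The second lemma is a generation statement for modular symbols, of the kind studied by Sun and by Kim and Sun. He and Yan \cite[Theorem 1.4]{HY} prove a stronger surjectivity theorem, also using the congruence subgroup property. We give a short direct proof of what we need.

\begin{lemma}\label{lem:gen}
Let $M>1$ be prime to $p$, let $r\ge1$, and let $\Phi$ be a function from $\mathbb P^1(\QQ)$ to an abelian group $A$, with $\Phi(\infty)=0$. Suppose that
\[
\Phi(gx)-\Phi(gx')=\langle g\rangle\big(\Phi(x)-\Phi(x')\big)\qquad(g\in\Gamma_0(Mp^r)),
\]
where $\langle g\rangle\in\mathrm{Aut}(A)$ is trivial if the diagonal entries of $g$ are $1$ modulo $p^r$. Let $(H_m)$ be the statement that $\Phi(a/p^m)=0$ for all integers $a$ prime to $p$.
\begin{enumerate}
\item If $(H_m)$ holds for all large $m$ of one parity, then $\Phi(a/p^m)=\Phi((a+p)/p^m)$ for all $a$ prime to $p$ and all large $m$ of the other parity.
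\item If $(H_m)$ holds for all large $m$, then $\Phi(g0)=\Phi(0)$ for all $g$ in some congruence subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Z=\ZZ[1/p]$, $n(x)=\mat1x01$ and $\bar n(x)=\mat10x1$. Let $\Gamma$ be the group of matrices in $\SL_2(Z)$ with lower left entry in $MZ$. It is dense in $\SL_2(\Qp)$. Call a pair $(g0,g\infty)$ with $g\in\Gamma$ an \emph{edge}. We begin with two observations.

(a) \emph{Let $(x,b)$ be an edge with $v(x),v(b)\le-r$, and let $l=v(1/x-1/b)$. If $(H_l)$ holds, then $\Phi(x)=\Phi(b)$.}

Indeed, the denominator of $b$ is divisible by $Mp^r$, so $b=g\infty$ with $g\in\Gamma_0(Mp^r)$. Then $(g^{-1}x,\infty)$ is an edge, so $g^{-1}x\in Z$. Since $g$ preserves the chordal distance on $\mathbb P^1(\Qp)$, we have $v(g^{-1}x)=-l$. Hence $\Phi(g^{-1}x)=\Phi(\infty)$, and (a) follows.

(b) \emph{Let $x\in Z$ and $u\in\Qp\setminus\{x\}$. There are $x'\in Z$ and $b\in\QQ$, arbitrarily close to $u$, such that $(x,b)$ and $(x',b)$ are edges and $v(x'-b)-v(x-u)$ is positive and even.}

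Indeed, choose $c\in MZ$ close to $1/(u-x)$, and a large even $k$ with $p^k\equiv1\pmod{cZ}$. Put $b=x+1/c$ and $x'=b-p^k/c$. The two edges come from $n(x)\bar n(c)$ and $n(x')\bar n(cp^{-k})$.

For (1), apply (b) to $x=a/p^m$ and $u=(a+p)/p^m$. For both edges, the integer $l$ in (a) is at least $m+1$ and has the parity of $m+1$. So $\Phi(x)=\Phi(b)=\Phi(x')$. Finally $\Phi(x')=\Phi(u)$, because $x'-u\in\ZZ$.

For (2), let $K$ be the kernel of $\SL_2(\Zp)\to\SL_2(\ZZ/p^r\ZZ)$. The function $F(g)=\Phi(g0)-\Phi(g\infty)$ on $\Gamma$ is left invariant under $\Gamma\cap K$. It therefore extends to a function on $K\backslash\SL_2(\Qp)$. The lower right entry of $g\in\Gamma$ is non-zero, since $M>1$. Let $g^*\in\SL_2(\Qp)$ be the upper triangular matrix with the same second column as $g$, and put
\[
P(g)=\Phi(g0)-F(g^*).
\]
This depends only on the second column of $g$, so it is right invariant under $\bar n(MZ)$.

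We claim that $P(gn(x))$ is independent of $x\in Z$. If $g\infty=\infty$, it equals $\Phi(\infty)$. Otherwise put $u=g^{-1}\infty$, which is not in $Z$, and apply (b). As $b\to u$, the matrix $gn(x)\bar n(c)$ tends to $(gn(x))^*$. So for $b$ close to $u$ we have $F((gn(x))^*)=\Phi(gx)-\Phi(gb)$. Both ends of the edge $(gx',gb)$ are close to $\infty$, so (a) applies to it. Thus
\[
P(gn(x))=\Phi(gb)=\Phi(gx')=\Phi(g\infty)+F(gn(x'))=\Phi(g\infty)+F(gn(u)),
\]
which proves the claim.

Hence $P$ is constant on the group generated by $n(Z)$ and $\bar n(MZ)$. By Vaserstein's theorem \cite{Vas,Lie}, this group has finite index in $\SL_2(Z)$. It is therefore a congruence subgroup \cite{Ser}. If $g$ lies in this group and in $K$, then $g^*\in K$, and $P(g)=P(1)$ reads $\Phi(g0)=\Phi(0)$.
\end{proof}

For $c=\sum_bc_b\zeta_k^b\in\QQ(\zeta_k)$, with $c_b\in\QQ$, put
\[
[x]_c^\pm=\sum_bc_b[x+b/p^k]^\pm,\qquad f_c=\sum_{p\nmid l}\sigma_l(c)a_lq^l .
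\]
By \eqref{eq:Up}, $[x]_c^\pm$ depends only on $c$. We have $\int_\infty^xf_c\,dq/q=[x]^+_c\Omega^++[x]_c^-\Omega^-$. If $g\in\Gamma_0(Np^{2k})$ has lower right entry $d$, then $n(b/p^k)\,g\,n(-d^2b/p^k)\in\Gamma_0(N)$. Hence
\begin{equation}\label{eq:diamond}
[gx]^\pm_c-[gx']^\pm_c=[x]^\pm_{c'}-[x']^\pm_{c'},\qquad c'=\sigma_{d^2}(c).
\end{equation}
The third lemma refines the usual proof that the Manin constant is an integer; see \cite{Edi}.

\begin{lemma}\label{lem:q}
Let $E$ be $\epsilon$-minimal and let $c\ne0$. Suppose that $[g0]^\epsilon_c-[0]^\epsilon_c\in\ZZ_{(p)}$ for all $g\in\Gamma(N')$, for some $N'\ge3$. Then $v(c)+s_1\ge\frac1{p-1}$.
\end{lemma}
\begin{proof}
After multiplying $c$ by an integer prime to $p$, we may assume that the periods of $f_c\,dq/q$ on $X(N')$ lie in $\ZZ\Omega^\epsilon+p^{-b}\ZZ\Omega^{-\epsilon}$ for some $b\ge0$. Put $E'=E/E[p^b]^{-\epsilon}$, and let $\omega'$ be the differential on $E'$ that pulls back to $\omega_E$. There is then a morphism $X(N')\to E'$ over $\overline\QQ$ which sends $\infty$ to $0$ and pulls $\omega'$ back to $f_c\,dq/q$.

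Let $x$ generate $T^{-\epsilon}$. Its Galois conjugates generate $T$, so we may choose the embedding $\overline\QQ\to\Cp$ such that $v(\HT(x))=s_1$. This choice does not affect $v(c)$. The Weil pairing with $x$ kills $T^{-\epsilon}$, so it extends to a map from $T_pE'=T^\epsilon+p^{-b}T^{-\epsilon}$ to $\Zp(1)$. We obtain $\xi':\widehat{E'}\to\widehat{\mathbb G}_m$ over $\cO_{\Cp}$ with $d\log\xi'=\HT(x)\omega'$.

Let $L/\Qp$ be a sufficiently large finite extension. The curve $X(N')$ has a model over $\cO_L$ which is smooth along the cusp $\infty$, with completion $\cO_L[[q^{1/N'}]]$ there \cite[\S10.9]{KM}. Our morphism extends to a map from the smooth locus to the N\'eron model of $E'$. The pull-back of $\xi'$ is therefore a power series with integral coefficients. This power series is
\[
\exp\big(\HT(x)\,c\,Q\big),\qquad\text{where }Q=\sum_{p\nmid l}\frac{\sigma_l(c)}c\cdot\frac{a_l}l\,q^l\in q+q^2\cO_L[[q]].
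\]
Since $q\mapsto Q$ is an invertible change of variable, $\exp(\HT(x)cQ)$ is integral as a power series in $Q$. This forces $v(\HT(x)c)\ge\frac1{p-1}$.
\end{proof}

\begin{theorem}\label{thm:B}
Let $p$ be odd. The number $s$ of Proposition~\ref{prop:limit} always satisfies $s\ge s_1$. If $E$ is $\epsilon$-minimal, then for each parity of $m$ there is an $i$ with $(-1)^i=\epsilon$ and $s=s_1$. Consequently, Theorem~\ref{B} holds.
\end{theorem}
\begin{proof}
Let $\epsilon=(-1)^i$, and let $T_0\subset T\cap T'$ be the lattice generated by the conjugates of $T^{-\epsilon}$. The quotient $T'/T_0$ is cyclic, and its composition factors are characters of sign $\epsilon$. By Lemma~\ref{lem:FW}, $e_i\HH(T'/T_0)$ is finite. So (K2) gives $(\gamma-1)^ke_iz\in\HH(T)$ for some $k$, and hence $(\gamma-1)^kw\in D(T)^{\psi=0}$. By (F1), $w\in D(T)$. Thus $\mu_1,\mu_2\ge0$ and $s\ge s_1$.

Now let $E$ be $\epsilon$-minimal, and put $R_m^\epsilon=\sum_a[a/p^m]^\epsilon\zeta_m^a$. This is the sum of the $R_{m,i}$ with $(-1)^i=\epsilon$. Its valuation is the least of their valuations, since the $e_i$ have integral coefficients. Let $s'\ge s''$ be the limits of $v(R_m^\epsilon)$ along the two parities of $m$. It suffices to prove that $s'\le s_1$.

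Choose a fractional ideal $\mathfrak a=\pi_k^l\ZZ[\zeta_k]$ with $v(\mathfrak a)>\frac1{p-1}-s'$. Its valuation can be taken arbitrarily close to this bound. Define $\Phi(x)\in\Hom(\mathfrak a,\QQ/\ZZ_{(p)})$ by $c\mapsto[x]^\epsilon_c$. By \eqref{eq:diamond}, Lemma~\ref{lem:gen} applies to $\Phi$. For $m>k$ we have
\[
\sum_a[a/p^m]_c^\epsilon\,\zeta_m^a=\sigma_{-1}(c)R_m^\epsilon .
\]
So Lemma~\ref{lem:int} shows that $(H_m)$ holds for all large $m$ of the parity belonging to $s'$.

For large $m$ of the other parity, Lemma~\ref{lem:gen}(1) and Lemma~\ref{lem:int} give
\[
v\big((1-\zeta_m^{-p})\sigma_{-1}(c)R^\epsilon_m\big)\ge\tfrac1{p-1}\qquad(c\in\mathfrak a).
\]
Hence $v(\mathfrak a)+s''\ge\frac1{p-1}$. Varying $\mathfrak a$, we find that $s''=s'$. So $(H_m)$ in fact holds for all large $m$. Lemmas~\ref{lem:gen}(2) and \ref{lem:q} now give $v(\mathfrak a)+s_1\ge\frac1{p-1}$. Varying $\mathfrak a$ again, we get $s'\le s_1$.

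Parts (1) and (2) of Theorem~\ref{B} follow from Proposition~\ref{prop:limit}. For $p=3$ there is only one $i$ of each sign, so part (3) follows from Proposition~\ref{prop:table}.
\end{proof}

\subsection{Curves of type (R)}
In this subsection $p\ge5$ and $E$ has type (R). The parity condition in the next theorem plays the same role as in the work of Greenberg and Vatsal \cite{GV}.

\begin{theorem}\label{thm:isog}
If $E$ has a rational $p$-isogeny and is $(-1)^i$-minimal, then $b=a(E)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:table}(2), the kernel of the isogeny is $C$. It has sign $(-1)^i$. By Lemma~\ref{lem:FW} and (F1), the composite
\[
e_i\HH(E[p])\to e_i\HH(E[p]/C)\to D(E[p]/C)^{\psi=1}\xrightarrow{1-\varphi}D(E[p]/C)^{\psi=0}
\]
has finite kernel.

Consider the integers $l$ such that $z'=p^{-l}(\gamma-1)^ke_iz$ lies in $\HH(T)$ for some $k\ge0$. For each of them $p^{-l}w\in D(T)$, by (F1). So there is a largest such $l$, and $l\le\min(\mu_1,\mu_2)$. By maximality, no power of $\gamma-1$ kills the image of $z'$ in $\HH(E[p])$. So $z'$ has non-zero image in $D(E[p]/C)^{\psi=0}$, and hence so does $p^{-l}w$. This means that $\mu_1=l\le\mu_2$. Therefore $s=\mu_1+s_1$.
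\end{proof}

The following statement holds in every layer. Since $a^*>a(E)$, it implies Theorem~\ref{C}(2).

\begin{theorem}\label{thm:eff}
Suppose that $E$ has no rational $p$-isogeny. There is $\lambda\in\ZZ_{\ge-1}\cup\{\infty\}$ such that, for all $n\ge1$,
\[
\min\big(\ell_{n,i}(E),\ a^*p^{n-1}-3\big)=\min\big(a(E)p^{n-1}+\lambda,\ a^*p^{n-1}-3\big).
\]
\end{theorem}
\begin{proof}
We approximate both factors of the main term in \eqref{eq:rec}, and then take traces down to the $n$-th layer. By (K2), $y=y_1x_1+y_2x_2$ lies in $D(T)$.

The group $G_{K_1}$ acts on $E[p]/C$ by an unramified character. Choose a root of unity $\rho\in W(\overline{\mathbb F}_p)$ on which it acts by the Teichm\"uller lift of that character, and put $\alpha=\rho^{p-1}\in\mu_{p-1}$. Then $\bar F=\rho y_1\bmod p$ is fixed by $G_{K_\infty}$, so it lies in $\Fp((X))$. It satisfies $\alpha\psi\bar F=\bar F$. Since $\psi$ lowers the order of any pole of order at least two, $\bar F$ has a lift $F\in X^{-1}\Zp[[X]]$.

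Fix $n$ and put $k=a^*p^{n-1}$, so that $v(\pi_n^k)=s_2<s_1+1$. Put $\beta=\varpi_1/\rho$. All congruences below are modulo fractional ideals of $\cO_{\Cp}$. By \eqref{eq:over} and \eqref{eq:rec},
\begin{equation}\label{eq:approx}
\pm p^me_iL_m\equiv\alpha^mF(\pi_m)\beta\pmod{\pi_n^{k-1}}\qquad(m\gg0).
\end{equation}

By the equivariance of $\HT$, the group $G_{K_1}$ fixes $\beta$ modulo $\pi_n^k$. The maximal ideal of $\cO_{K_\infty}$ kills $H^1(K_\infty,\cO_{\Cp})$ \cite[\S3.2]{Tat}. So $\beta\equiv\beta'\pmod{\pi_n^{k-1}}$ for some $\beta'\in K_\infty$, and $(\gamma-1)\beta'\equiv0\pmod{\pi_n^{k-1}}$.

For $l\ge1$, let $\pr_l:K_\infty\to K_l$ be the normalised trace. It is $K_l$-linear and preserves integrality. For $l\ge n$, the first assertion of Lemma~\ref{lem:res} gives $(\pr_{l+1}-\pr_l)\beta'\equiv0\pmod{\pi_n^{k-2}}$. Hence $\beta\equiv\pr_n\beta'\pmod{\pi_n^{k-2}}$. So, working modulo $\pi_n^{k-3}$, we may replace $\beta$ in \eqref{eq:approx} by an element of $K_n$.

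We have $\pr_l(F(\pi_m))=(\psi^{m-l}F)(\pi_l)$ and $\alpha\psi F-F\in pX^{-1}\Zp[[X]]$. Applying $\pr_{n+1}-\pr_n$ to \eqref{eq:approx} therefore gives
\[
\pm R_{n+1,i}\equiv\big(\alpha^{n+1}F(\pi_{n+1})-\alpha^nF(\pi_n)\big)\beta=\alpha^nU(\pi_{n+1})\beta/\pi_n\pmod{\pi_n^{k-3}},
\]
where $U=\varphi(X)(\alpha F-\varphi F)\in\Zp[[X]]$ is independent of $n$.

Let $\nu$ be the order of vanishing of $U\bmod p$. Then $\min(v(U(\pi_{n+1})),1)=\min(\nu/d_{n+1},1)$, and $p\beta/\pi_n\equiv0\pmod{\pi_n^{k-3}}$. Since $v(\beta)=s_1$, Lemma~\ref{lem:res} gives the theorem with $\lambda=\lfloor\nu/p\rfloor-1$.
\end{proof}

\section{Potentially ordinary modular forms}\label{sec:forms}
Let $g=\sum b_lq^l$ be the ordinary $p$-stabilisation of a $p$-ordinary newform of weight at least two, with $U_pg=\alpha g$. For $1\le r\le p-2$, let $f=\sum\omega^r(l)b_lq^l$. By \cite[\S5]{LPP}, every newform with $a_p=0$ that satisfies the hypothesis (PotOrd) of that paper has this shape.

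Define $\theta_{n,i}(f)$ and $\theta_{n,i}(g)$ as in \S\ref{sec:MT}, using any periods that make the modular symbols algebraic. The limit $L_p(g,\omega^i)=\varprojlim\alpha^{-n-1}\theta_{n,i}(g)$ is a bounded power series \cite{MTT}. It is non-zero by \cite[Theorem 13.5]{Kat}.

\begin{theorem}\label{thm:forms}
Let $\lambda_0=\lambda(L_p(g,\omega^{i-r}))$. For all $n\ge1$ with $rp^{n-1}+\lambda_0<p^n$, the invariant $\mu(\theta_{n,i}(f))$ is independent of $n$, and
\[
\lambda(\theta_{n,i}(f))=rp^{n-1}+\lambda_0 .
\]
\end{theorem}
\begin{proof}
We have $\tau(\omega^{-r})f(z)=\sum_{b=1}^{p-1}\omega^{-r}(b)g(z+b/p)$. Integrate from $\infty$ to $a/p^{n+1}$, replace $b$ by $ab$, and sum over $a$. This gives
\[
\theta_{n,i}(f)=c\cdot\Big(\sum_{b=1}^{p-1}\omega^{-r}(b)\varsigma^b\Big)\cdot\theta_{n,i-r}(g),\qquad\varsigma=\sigma_{1+p^n}^{-1},
\]
where $c\ne0$ is independent of $n$. The sum $\sum_bb^{-r}\binom bk$ vanishes modulo $p$ for $k<r$, but not for $k=r$. So modulo $p$ the middle factor is a unit times $(\varsigma-1)^r$, and hence a unit times $(\gamma-1)^{rp^{n-1}}$. The result follows.
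\end{proof}

Thus $m=r/(p-1)$ in \cite[Theorem C]{LPP}. For an elliptic curve of type (O), comparison with Proposition~\ref{prop:limit} gives $r=a(E)$, and $\lambda_0$ is the $\lambda$-invariant of Delbourgo's $p$-adic $L$-function \cite{Del}. It follows that the formula for $\lambda$ in \cite[Theorem A]{LPP} needs no hypothesis on $\mu$-invariants. It also follows that the bound $\lambda(\theta_{n,0}(E))<d_n$, assumed in \cite[Theorem B]{LPP}, always holds for $n\gg0$.

\section{Comparison with numerical data}\label{sec:data}
We compare our formulae with the computations reported in \cite[Table 1]{LPP} and \cite[\S6]{DL}. These computations are not used in the proofs.

For the curves 968d1, 2890h1, 2890e1, 2116b1, 4232i1 and 3844d1, the observed coefficients of $p^{n-1}$ are $2$, $3$, $11$, $4$, $19$ and $8$. Each equals $\lceil(p-1)\delta/12\rceil$. For the four CM curves in the same table they are $\frac{17}4$, $\frac{37}4$, $\frac{41}{12}$ and $\frac{37}8$. Each equals $\frac{(p-1)\delta}{12}+\frac p{p+1}$.

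The remaining curve is 121c1 at $p=11$. Here $a(E)=4$, but the observed coefficient is $7=a'(E)$. Theorem~\ref{thm:isog} accounts for this. In type (R), inertia acts on $E[p]/C$ by $\omega^{a(E)}$, because $v(\varpi_1)=a(E)/(p-1)$. This curve has a rational $11$-isogeny and good reduction away from $11$, so $G_\QQ$ acts on $C$ by the odd character $\omega^7$. The $(+)$-minimal curve is therefore $E/C$, and $a(E/C)=7$.

At $p=3$, the $(+)$-minimal curve of conductor $27$ is $y^2+y=x^3-30x+63$, which has $v(c_6)=3$. Theorem~\ref{B} gives $\ell_{n,0}(E)=3^{n-1}+\lambda$. The observed value $\lambda(\theta_{n,0}(E))=3^n-2$ is the case $\lambda=-2$.

\end{document}
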